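\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\uc}[1]{\lfloor #1\rfloor}
\newcommand{\sdc}[1]{\mathring{\lceil #1\rceil}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\cf}{cf}

\begin{document}
\title{The obstructions for normal spanning trees are trees with tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitz showed that Diestel and Leader's two classes of forbidden minors for normal spanning trees are incomplete, by exhibiting a third class: regular trees with stationarily many tops. He asked whether the three classes account for all obstructions of size $\aleph_1$.

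We prove in ZFC that they do, and that the Aronszajn tree graphs can be omitted. More generally, a connected graph of any cardinality has a normal spanning tree if and only if it has no minor from two explicit classes of regular trees with tops. We also show that obstructions of size $\aleph_1$ suffice exactly when the Fodor-type Reflection Principle holds, and that every list of forbidden minors contains at least $\aleph_2$ graphs of size $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

A spanning tree of a graph $G$, with a chosen root, is \emph{normal} if every edge of $G$ joins two vertices that are comparable in the tree order. Every countable connected graph has such a tree, whereas an uncountable clique has none. Halin \cite{Halin} noticed that normal spanning trees are inherited by connected minors, and asked for the forbidden minors. Here the \emph{branch sets} of a minor, the disjoint connected sets representing its vertices, may be infinite.

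Diestel and Leader \cite{DL} proposed two classes. The first consists of the $(\aleph_0,\aleph_1)$-graphs, where a \emph{$(\lambda,\lambda^+)$-graph} is a bipartite graph with sides of sizes $\lambda$ and $\lambda^+$ in which all vertices of the larger side have infinite degree. The second consists of the \emph{Aronszajn tree graphs}, the $T$-graphs (see Section~\ref{sec_prelim}) on an Aronszajn tree $T$. Pitz \cite[Theorem~3.1]{PitzNew} refuted this proposal with graphs $G_{\omega_1}(S)$, built on a set of sequences that goes back to Stone \cite{Stone}. He asked whether some Aronszajn tree graph avoids both other classes as minors, whether the three classes capture all obstructions of size $\aleph_1$, and whether larger obstructions can consistently be dispensed with \cite[Problems~1--3]{PitzNew}.

The best characterisation known so far comes from Pitz's proof of Halin's conjecture \cite{PitzHalin}; see also the correction in \cite{Woj} and the local version in \cite{LP}. A connected graph has a normal spanning tree if and only if all its minors have countable colouring number. By a theorem of Bowler, Carmesin, Komj\'ath and Reiher \cite{BCKR}, the forbidden minors are therefore the $(\lambda,\lambda^+)$-graphs and the \emph{$(\kappa,S)$-graphs}. The latter are the graphs on a regular uncountable cardinal $\kappa$ in which every member $s$ of a stationary set $S$ of limit ordinals has a countable set of neighbours cofinal in $s$. These classes carry no tree structure, and they leave the three problems open. Pitz asked in \cite[Problem~1]{PitzHalin} whether the $(\kappa,S)$-graphs can be replaced by $T$-graphs.

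We show that both classes can be replaced by $T$-graphs of height $\omega+1$. A \emph{tree with tops} consists of a rooted graph-theoretic tree and some further vertices, the \emph{tops}. Each top is joined to infinitely many vertices of one ray starting at the root, and to nothing else. Different tops may use the same ray. If the tree is $\lambda^{<\omega}$, the tree of finite sequences in an infinite cardinal $\lambda$, then the ray of a top is given by a sequence $\N\to\lambda$. We are interested in two types.
\begin{enumerate}[label=(\Roman*)]
\item The tree is $\lambda^{<\omega}$ for a cardinal $\lambda\geq\aleph_0$ of countable cofinality, and there are $\lambda^+$ tops.
\item The tree is $\kappa^{<\omega}$ for a regular uncountable cardinal $\kappa$. For some stationary set $S\subseteq\kappa$ of ordinals of cofinality $\omega$, the tops are $x_s$ for $s\in S$, and the ray of $x_s$ is given by a cofinal sequence $f_s\colon\N\to s$.
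\end{enumerate}
The graphs of type (II) are among the examples of \cite{PitzNew}, and as there we write $G_\kappa(S)$ for any of them.

\begin{theorem}\label{thm_main}
A connected graph has a normal spanning tree if and only if it has no minor of type \textup{(I)} or \textup{(II)}. Moreover, it suffices to forbid minors with countable branch sets.
\end{theorem}

A graph of type (I) and size $\aleph_1$ contains an $(\aleph_0,\aleph_1)$-graph, and Aronszajn tree graphs have no normal spanning trees \cite{DL}. So we obtain a negative answer to the first problem of \cite{PitzNew} and a positive answer to the second.

\begin{cor}\label{cor_aleph1}
Every connected graph of size $\aleph_1$ without a normal spanning tree, and in particular every Aronszajn tree graph, has an $(\aleph_0,\aleph_1)$-graph or some $G_{\omega_1}(S)$ as a minor.
\end{cor}

Theorem~\ref{thm_main} is proved in Sections~\ref{sec_find} and~\ref{sec_regular}. The proof does not use Halin's conjecture, and so gives a new proof of it. In Section~\ref{sec_irred} we characterise the cardinals at which irreducible obstructions occur, which sharpens \cite[Theorem~5.1]{PitzNew} and settles the third problem. In Section~\ref{sec_short} we show that neither type can be omitted, and that no list of $\aleph_1$ many graphs works, even for graphs of size $\aleph_1$.

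\section{Preliminaries}\label{sec_prelim}

Our graph-theoretic notation is that of \cite{Diestel}. For a set $D$ of vertices, $N(D)$ is the set of vertices outside $D$ with a neighbour in $D$.

\subsection{Normal spanning trees}

Call a graph \emph{normally spanned} if each of its components has a normal spanning tree. Countable graphs are normally spanned \cite{Jung}, and so are all subgraphs and minors of normally spanned graphs \cite{Halin}. Every clique is a chain in any normal spanning tree. A graph has \emph{countable colouring number} if its vertices can be well-ordered so that each has only finitely many earlier neighbours. Ordering by levels shows that normally spanned graphs have this property.

\begin{lemma}\label{lem_cliques}
If $V(G)$ can be well-ordered so that the earlier neighbours of each vertex form a finite clique, then $G$ is normally spanned.
\end{lemma}

\begin{proof}
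For every vertex $v$ that has an earlier neighbour, declare the last such neighbour $p(v)$ to be its parent. This defines a spanning forest of rooted trees. Any other earlier neighbour of $v$ is an earlier neighbour of $p(v)$. By induction, all earlier neighbours of $v$ are ancestors of $v$. Hence these trees are normal spanning trees of the components of $G$.
\end{proof}

The next lemma is a version of the decomposition argument in \cite[\S4]{PitzNew} and \cite{PitzHalin}.

\begin{lemma}\label{lem_closure}
Let $V(G)$ be the disjoint union of countable, possibly empty sets $V_t$ for $t\in I$, and let $\Phi(t)\subseteq I$ be countable for each $t\in I$. Call $U\subseteq I$ \emph{closed} if $\Phi(t)\subseteq U$ for all $t\in U$, and put $V_U=\bigcup_{t\in U}V_t$. If for every closed $U$ all components of $G-V_U$ have finite neighbourhood, then $G$ is normally spanned.
\end{lemma}

\begin{proof}
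Every $t\in I$ lies in a countable closed set, and unions of closed sets are closed. So $I$ is the union of a continuous increasing chain of closed sets $U_i$ with $U_0=\emptyset$ and all $U_{i+1}\setminus U_i$ countable. Well-order $V(G)$ so that each $V_{U_i}$ is an initial segment and each $V_{U_{i+1}}\setminus V_{U_i}$ has order type at most $\omega$.

Let $D_v$ be the component containing $v$ of the subgraph induced by $\{w\colon w\geq v\}$. All vertices of $N(D_v)$ precede $v$. If $v\in V_{U_{i+1}}\setminus V_{U_i}$, then $D_v$ lies in a component of $G-V_{U_i}$, and only finitely many vertices outside $V_{U_i}$ precede $v$. So $N(D_v)$ is finite.

Form $G^+\supseteq G$ by joining each $v$ to all of $N(D_v)$. If $u<w$ both lie in $N(D_v)$, then $D_v\subseteq D_w$, and hence $u\in N(D_w)$. Thus $N(D_v)$, the set of earlier neighbours of $v$ in $G^+$, is a clique of $G^+$. By Lemma~\ref{lem_cliques}, $G^+$ is normally spanned, and so is $G$.
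\end{proof}

\subsection{Order trees and free sets}

An \emph{order tree} is a partial order $T$ with a least element in which all sets $\dc t=\{s\colon s\leq t\}$ are well-ordered. We write $\sdc t=\dc t\setminus\{t\}$ and $\uc t=\{u\colon u\geq t\}$. The \emph{level} $T^i$ consists of the nodes $t$ for which $\sdc t$ has order type $i$. Such a node is a \emph{limit} if $i$ is a non-zero limit ordinal. We call $t$ a \emph{successor} of $s$ if $s$ is the largest element of $\sdc t$.

A \emph{$T$-graph} is a graph on $T$ in which adjacent nodes are comparable and the lower neighbours of each node $t$ are cofinal in $\sdc t$. We use two facts from \cite[\S2]{BD}. Every connected subgraph of a $T$-graph has a least node. And if $U\subseteq T$ is down-closed, then the components left by deleting $U$ are the sets $\uc t$ with $t$ minimal in $T\setminus U$. Placing each top directly above its ray makes a tree with tops into a $T$-graph, whose limits are the tops.

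In all our order trees the sets $\dc t$ are countable. A set $X$ of limits is \emph{free} if there is a map $g\colon X\to T$ with countable fibres such that $g(x)<x$ for all $x\in X$. Subsets and finite unions of free sets are free. We may always \emph{raise} $g$: if $g(x)\leq g'(x)<x$ for all $x$, then $g'$ also has countable fibres, since its fibre over $t$ is contained in $g^{-1}(\dc t)$.

\begin{lemma}\label{lem_tops}
The following are equivalent for a tree with tops $H$:
\begin{enumerate}
\item $H$ has a normal spanning tree,
\item $H$ has countable colouring number,
\item the set of tops of $H$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
We know that (1) implies (2). Given a well-order as in (2), map each top to a later neighbour. This map has finite fibres, giving (3). Finally, let $g$ witness (3), and put $\Phi(t)=\dc t\cup g^{-1}(t)$. A closed set $U$ is down-closed, and no minimal node $t$ outside $U$ is a top, as $g(t)\in U$ would force $t\in U$. So the neighbourhood of the component $\uc t$ lies in the finite set $\sdc t$. Now Lemma~\ref{lem_closure}, with $V_t=\{t\}$, gives (1).
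\end{proof}

Shelah's singular compactness theorem \cite{Shelah} says that a family of countable sets whose index set has singular cardinality has an injective choice function, provided that all subfamilies of smaller cardinality do. A set $X$ of limits is free precisely when the family $(\sdc x\times\N\colon x\in X)$ has such a function. This gives the following.

\begin{lemma}[Shelah]\label{lem_shelah}
If a set of limits is not free, but all its subsets of smaller cardinality are free, then its cardinality is regular and uncountable.
\end{lemma}

\subsection{Stationary sets}

Let $\kappa$ be regular and uncountable. We use the following standard facts; see \cite{Kunen}. A union of fewer than $\kappa$ non-stationary subsets of $\kappa$ is non-stationary. A function $h$ on a stationary set with $h(s)<s$ for all $s$ is constant on a stationary set (Fodor's lemma). Two continuous increasing $\kappa$-sequences of sets of size less than $\kappa$ with the same union agree on a club of indices.

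In particular, the tops of $G_\kappa(S)$ are not free, because any choice of an initial segment of each $f_s$ is constant on a stationary set. The tops of a graph of type (I) are not free either, by counting. So by Lemma~\ref{lem_tops}, graphs of either type have uncountable colouring number and no normal spanning tree.

\section{Finding a tree with tops}\label{sec_find}

This section contains the main step of the proof.

\begin{theorem}\label{thm_find}
Let $G$ be a connected graph without a normal spanning tree. Then $G$ has a minor with countable branch sets that is either an $(\aleph_0,\aleph_1)$-graph or a tree with tops whose set of tops is not free.
\end{theorem}

Throughout the section, $G$ is a connected graph that has no $(\aleph_0,\aleph_1)$-graph as a minor with countable branch sets. A connected set with infinitely many neighbours in a set $A$ has a countable connected subset with the same property. Hence:
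\begin{itemize}
\item[$(*)$] If $A\subseteq V(G)$ is countable, then every family of disjoint connected subsets of $V(G)\setminus A$, each with infinitely many neighbours in $A$, is countable.
\end{itemize}

We first contract $G$ to a $T$-graph in which the lower neighbours of every node form a clique (Lemma~\ref{lem_partition}). We then split $T$ greedily into two sets, and use Lemmas~\ref{lem_allfree}, \ref{lem_Z} and~\ref{lem_extract} to show that one of them supplies the tree and the other the tops.

The contraction is a normal partition tree in the sense of Brochet and Diestel \cite{BD}. Parts that see the whole neighbourhood of their component are also used in \cite{LP}. For $T$-graphs of finite adhesion see \cite{DL,KP}, and for a partition tree whose parts absorb families of combs see \cite{Rays}. What matters here is that $(*)$ lets us achieve (P3) below with countable parts.

\begin{lemma}\label{lem_partition}
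There are an order tree $T$, with all sets $\dc t$ countable, and a partition of $V(G)$ into non-empty countable connected sets $V_t$ for $t\in T$, with the following properties. Here $\dot G$ is the graph on $T$ obtained by contracting the parts, and $D_t=\bigcup_{u\geq t}V_u$.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item $\dot G$ is a $T$-graph.
\item Nodes $s<t$ are adjacent in $\dot G$ if and only if $V_s$ meets $N(D_t)$.
\item If $t$ is a successor of $s$, then $N(D_t)\setminus V_s$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $T$ level by level. Given the parts for all levels below $i$, let $T^i$ contain one node $t$ for each component $C_t$ of the graph obtained from $G$ by deleting these parts. For $s$ on a lower level, put $s<t$ if $C_t\subseteq C_s$. There is exactly one such $s$ on each lower level. We shall choose a non-empty countable connected set $V_t\subseteq C_t$ such that
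\begin{enumerate}[label=(\alph*)]
\item every vertex of $N(C_t)$ has a neighbour in $V_t$, and
\item every component of $C_t-V_t$ has only finitely many neighbours in $N(C_t)$.
\end{enumerate}
Suppose that this has been done below level $i$. If a node $s'$ on a level at most $i$ is a successor of $s$, then $C_{s'}$ is a component of $C_s-V_s$. So $N(C_{s'})\subseteq V_s\cup N(C_s)$, and (b) gives
\begin{equation}\label{eq_finite}
|N(C_{s'})\setminus V_s|<\infty.
\end{equation}

Fix $t\in T^i$, and let $P_t$ be the set of nodes $s$ on lower levels for which $V_s$ meets $N(C_t)$. For $s\in P_t$, the set $V_s\cup C_t$ is connected and avoids all parts on levels below that of $s$. So it lies in $C_s$, and $s<t$.

The set $P_t$ is cofinal in $\sdc t$. Indeed, for $r<t$ the connected set $C_r$ properly includes $C_t$. It therefore contains a vertex of $N(C_t)$, and this vertex lies in some $V_s$ with $r\leq s<t$.

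Each $s\in P_t$ has only finitely many elements of $P_t$ below it. To see this, let $s'\leq t$ be the successor of $s$. For every $r\in P_t$ with $r<s$, the part $V_r$ meets $N(C_{s'})\setminus V_s$, which is finite by \eqref{eq_finite}.

So $P_t$ has order type at most $\omega$. It follows that $N(C_t)$ is countable, and that $i\neq\omega_1$. Take a maximal family of disjoint countable connected subsets of $C_t$, each with infinitely many neighbours in $N(C_t)$. By $(*)$ this family is countable. Let $V_t\subseteq C_t$ be a non-empty countable connected set that includes all its members and contains a neighbour of every vertex in $N(C_t)$. Then (a) holds, and (b) follows from the maximality of the family.

Since $T^{\omega_1}$ is empty, the parts cover $G$, all sets $\dc t$ are countable, and $C_t=D_t$ for all $t$. Property (P2) follows from (a), and (P3) is \eqref{eq_finite}. Distinct parts on the same level are non-adjacent, and the neighbours of $t$ on lower levels are exactly the elements of $P_t$. This gives (P1).
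\end{proof}

Fix such a partition for the rest of the section. By (P2),
\begin{equation}\label{eq_trans}
\text{if } s<t\leq u \text{ and } su\in E(\dot G), \text{ then } st\in E(\dot G).
\end{equation}
In particular, the lower neighbours of each node form a clique. This clique is infinite for limits by (P1), and finite for all other nodes by (P3).

\begin{lemma}\label{lem_allfree}
If the set of all limits of $T$ is free, then $G$ has a normal spanning tree.
\end{lemma}

\begin{proof}
Let $g$ witness freeness. Let $\Phi(s)$ consist of $\dc s$, of $g^{-1}(s)$, and of all successors $t$ of $s$ for which $N(D_t)\cap V_s$ is infinite. By $(*)$, applied with $A=V_s$, the set $\Phi(s)$ is countable.

Let $U\subseteq T$ be closed. Then $U$ is down-closed, so the components of $G-V_U$ are the sets $D_t$ with $t$ minimal in $T\setminus U$. Such a node $t$ is not a limit, as otherwise $g(t)\in U$ and hence $t\in U$. If $t$ is the root, then $N(D_t)$ is empty. If $t$ is a successor of $s$, then $s\in U$ and $t\notin\Phi(s)$, so $N(D_t)\cap V_s$ is finite. By (P3), $N(D_t)$ is then finite too. Now apply Lemma~\ref{lem_closure}.
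\end{proof}

\begin{lemma}\label{lem_Z}
If $Z$ is a free set of limits of $T$, then $\dot G[Z]$ is normally spanned.
\end{lemma}

\begin{proof}
Let $g$ witness that $Z$ is free. We apply Lemma~\ref{lem_closure} to $\dot G[Z]$, with the sets $\{s\}\cap Z$ for $s\in T$ as parts and with $\Phi(s)=\dc s\cup g^{-1}(s)$.

Let $U\subseteq T$ be closed, and let $K$ be a component of $\dot G[Z\setminus U]$. Let $z$ be the least node of $K$, and let $t$ be the least node of $\dc z\setminus U$. Then $t\notin Z$, as otherwise $g(t)\in U$ and hence $t\in U$. So $t<z$, and $t$ has a successor $t'\leq z$.

If $s\in U$ is adjacent to some $u\in K$, then $s<t<t'\leq u$, because $U$ is down-closed. By \eqref{eq_trans}, $s$ is one of the finitely many lower neighbours of $t'$. So $K$ has finite neighbourhood in $\dot G[Z]$, as required.
\end{proof}

\begin{lemma}\label{lem_extract}
Let $W\subseteq T$ be such that $\dot G[W]$ is normally spanned. Let $X\subseteq T\setminus W$ be a non-free set of limits, each with infinitely many lower neighbours in $W$. Then $\dot G$ contains a tree with tops whose set of tops is not free.
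\end{lemma}

\begin{proof}
Choose a normal spanning tree $R_K$ in each component $K$ of $\dot G[W]$. For $x\in X$, the set $L_x$ of lower neighbours of $x$ in $W$ is an infinite clique. So it lies in one component $K$, and there on a ray of $R_K$ starting at the root. Let $H_K\subseteq\dot G$ be the tree $R_K$ together with all $x\in X$ such that $L_x\subseteq K$ as tops, where $x$ is joined to $L_x$.

Suppose that the tops of every $H_K$ are free in $H_K$. By raising, we may assume that the witnessing maps send each $x$ into $L_x$. Their ranges are disjoint, so their union has countable fibres. It sends every $x\in X$ to a node below $x$ in $T$. Thus $X$ is free in $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_find}]
We may assume that $G$ is as above and has no normal spanning tree. Partition $T$ into sets $Y$ and $Z$ by recursion on the levels:
\[
t\in Z \quad\Longleftrightarrow\quad t \text{ has infinitely many lower neighbours in } Y.
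\]
All nodes of $Z$ are limits. In $\dot G[Y]$ the lower neighbours of every node form a finite clique. Well-ordering $Y$ level by level, we see from Lemma~\ref{lem_cliques} that $\dot G[Y]$ is normally spanned.

If $Z$ is not free, apply Lemma~\ref{lem_extract} with $W=Y$ and $X=Z$.

If $Z$ is free, then $\dot G[Z]$ is normally spanned by Lemma~\ref{lem_Z}. Moreover, the set $X$ of limits in $Y$ is not free, by Lemma~\ref{lem_allfree}. Each $x\in X$ has infinitely many lower neighbours, of which only finitely many lie in $Y$. So Lemma~\ref{lem_extract} applies with $W=Z$.

In both cases the required tree with tops is a subgraph of $\dot G$, and hence a minor of $G$ with countable branch sets.
\end{proof}

\section{Making the tree regular}\label{sec_regular}

It remains to bring the minors from Theorem~\ref{thm_find} into standard form.

\begin{theorem}\label{thm_regular}
Let $H$ be an $(\aleph_0,\aleph_1)$-graph, or a tree with tops whose set of tops is not free. Then $H$ has a minor of type \textup{(I)} or \textup{(II)} with finite branch sets.
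\end{theorem}

We shall build a new tree, using a few of the tops as its edges. The following lemma does this in all cases at once.

\begin{lemma}\label{lem_regular}
Let $A$ and $X$ be disjoint sets of vertices in a graph $H$, where $|A|=\lambda$ is infinite and every $x\in X$ has an infinite set $L_x$ of neighbours in $A$. Fix a proper ideal on $X$. Call its members \emph{small}, and the other subsets of $X$ \emph{large}. Assume the following.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item The graph on $A$ obtained by making every $L_x$ complete is normally spanned.
\item If $B\subseteq A$ and $|B|<\lambda$, then $\{x\in X\colon L_x\subseteq B\}$ is small.
\item Every map that assigns to each $x$ in a large set a finite subset of $L_x$ is constant on a large set.
\item Every family of at most $\lambda$ large sets has a system of distinct representatives that forms a small set.
\end{enumerate}
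Then $H$ has a tree with tops as a minor, with finite branch sets, such that its tree $Q$ is isomorphic to $\lambda^{<\omega}$ and satisfies $V(Q)\subseteq A$, its tops form a large subset of $X$, and the neighbourhood of each top $x$ is a subset of $L_x$.
\end{lemma}

\begin{proof}
Define a graph $K$ on $A$ by joining distinct $u$ and $v$ whenever $\{x\in X\colon u,v\in L_x\}$ is large. By (R1), all subgraphs of $K$ are normally spanned. Let $X_1$ be the set of all $x\in X$ for which $L_x$ is a clique in $K$. Then $X\setminus X_1$ is small. Otherwise, by (R3), a single non-adjacent pair of $K$ would lie in $L_x$ for a large set of $x$, which is absurd.

Let $W$ be the set of non-isolated vertices of $K$. Each $w\in W$ lies in $L_x$ for a large set of $x\in X_1$, and for these $x$ we have $L_x\subseteq N_K(w)\cup\{w\}$. By (R2), $w$ has degree $\lambda$ in $K$. By a recursion of length $\lambda$, choose pairwise disjoint sets $P(w,k)\subseteq N_K(w)$ of size $\lambda$, for $w\in W$ and $k\in\{0,1\}$. Partition $W$ into $W_0$ and $W_1$ so that $P(w,k)\subseteq W_k$ for all $w$ and $k$.

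For $x\in X_1$ we have $L_x\subseteq W$. So there is a $k$ such that $M_x:=L_x\cap W_k$ is infinite for a large set of $x\in X_1$. By (R3), there is a large set $X_2$ of such $x$ whose sets $M_x$ have a common element. These cliques then lie in a single component of $K[W_k]$. Let $Q_0$ be a normal spanning tree of that component. For $x\in X_2$, the set $M_x$ is an infinite chain in $Q_0$, and so lies on a ray starting at the root.

Attach to every vertex $w$ of $Q_0$ the elements of $P(w,1-k)$ as new successors. Do the same for each new vertex, and so on for $\omega$ rounds. The sets $P(w,1-k)$ are disjoint from each other and from $Q_0$, so the result is a rooted tree $Q\subseteq K$. Every vertex of $Q$ has exactly $\lambda$ successors, so $Q\cong\lambda^{<\omega}$.

By (R4), we can choose distinct vertices $y_e\in X$, one for each edge $e$ of $Q$, such that $y_e$ is adjacent in $H$ to both ends of $e$ and the set of all $y_e$ is small. Add $y_e$ to the branch set of the upper end of $e$. This realises $Q$ as a minor of $H$. As tops take all $x\in X_2$ that are not of the form $y_e$, and join $x$ to $M_x$.
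\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_regular}]
If $H$ is an $(\aleph_0,\aleph_1)$-graph, let $A$ be its countable side and $X$ its other side, and let the small sets be the countable ones. Then (R1)--(R4) hold, and Lemma~\ref{lem_regular} gives a minor of type (I).

Now let $H$ be a tree with tops. Choose a non-free set $X$ of tops of least possible cardinality $\kappa$. By Lemma~\ref{lem_shelah}, $\kappa$ is regular and uncountable. Put $L_x=N(x)$, and for $X'\subseteq X$ let $R(X')$ be the union of the rays of the tops in $X'$. Condition (R1) will hold automatically: each $L_x$ is a chain in the tree of $H$, and this tree is a normal spanning tree of its own comparability graph.

\smallskip
\emph{Case 1: some $X'\subseteq X$ of size $\kappa$ has $|R(X')|<\kappa$.}
Choose $X'$ with $\lambda=|R(X')|$ minimal, rename it $X$, and let $A=R(X)$. Any $\lambda^+$ elements of $X$ form a non-free set, so $\kappa=\lambda^+$. Call a subset of $X$ small if it has size at most $\lambda$. Then (R3) and (R4) are clear. If $L_x\subseteq B$, then $B$ is infinite and the ray of $x$ lies in the down-closure of $B$, which has size $|B|$. So (R2) follows from the minimality of $\lambda$.

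Write $A$ as an increasing union of $\cf(\lambda)$ sets of size less than $\lambda$. If $\cf(\lambda)$ were uncountable, every $L_x$ would lie in one of these sets, and (R2) would give $|X|\leq\lambda$. So $\cf(\lambda)=\omega$, and Lemma~\ref{lem_regular} gives a minor of type (I).

\smallskip
\emph{Case 2: there is no such $X'$.}
Then $A=R(X)$ has size $\kappa$. Write it as the union of a continuous increasing chain $(R_i\colon i<\kappa)$ of down-closed sets of size less than $\kappa$, with $R_0=\emptyset$. For $x\in X$, let $i(x)$ be the least $i$ with $L_x\subseteq R_i$. Note that the whole ray of $x$ lies in $R_{i(x)}$, while $L_x\cap R_j$ is finite for $j<i(x)$. By the case assumption, each set $X_j=\{x\in X\colon i(x)\leq j\}$ has size less than $\kappa$, and so is free.

We claim that the set $S$ of limit ordinals of the form $i(x)$ is stationary. If not, take a club $C$ that contains $0$ and misses $S$. For each $x\in X$ we then have $\sup(C\cap i(x))<i(x)$. So $x\in X_d\setminus X_c$ for two consecutive elements $c<d$ of $C$. The set $X_d\setminus X_c$ is free, and after raising this is witnessed by a map into $R_d\setminus R_c$. The union of these maps shows that $X$ is free, a contradiction.

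For $s\in S$, pick $x_s\in X$ with $i(x_s)=s$. Since $L_{x_s}$ is countable, $\cf(s)=\omega$. Replace $X$ by $\{x_s\colon s\in S\}$, keep $A$, and call a subset of $X$ small if its set of indices is non-stationary. We check the remaining conditions, with $\lambda=\kappa$.

For (R2), a set $B\subseteq A$ of size less than $\kappa$ lies in some $R_j$, and then $L_{x_s}\subseteq B$ implies $s\leq j$. For (R3), a finite subset of $L_{x_s}$ lies in $R_j$ for some $j<s$. By Fodor's lemma one $j$ works for stationarily many of the given $s$, and $R_j$ has fewer than $\kappa$ finite subsets. For (R4), list the given sets in order type at most $\kappa$, and pick their representatives $x_{s_\xi}$ recursively with $s_\xi>\sup_{\eta<\xi}s_\eta$. The map $s_\xi\mapsto\sup_{\eta<\xi}s_\eta$ is regressive and injective, so the $s_\xi$ form a non-stationary set.

Apply Lemma~\ref{lem_regular}. It gives a tree $Q$ and tops $x_s$ for $s$ in a stationary set $S'\subseteq S$. Identify $Q$ with $\kappa^{<\omega}$, and let $f_s\colon\N\to\kappa$ describe the ray of $x_s$ in $Q$. There is a club $C$ such that $V(Q)\cap R_j=j^{<\omega}$ for all $j\in C$. Let $s\in S'$ be a limit point of $C$. The neighbourhood of $x_s$ in our minor is an infinite subset of $L_{x_s}$. So it lies in $s^{<\omega}$, but not in $j^{<\omega}$ for any $j\in C\cap s$. Hence $f_s$ is a cofinal sequence in $s$. Keeping only these tops leaves a graph of type (II).
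\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Graphs of types (I) and (II) have no normal spanning trees, so they are not minors of any graph that has one. The converse follows from Theorems~\ref{thm_find} and~\ref{thm_regular}, since a finite union of countable branch sets is countable.
\end{proof}

The branch sets cannot be required to be finite. The Cartesian product of a ray with the star $K_{1,\aleph_1}$ has an $(\aleph_0,\aleph_1)$-graph as a minor. But in every minor of it with finite branch sets only countably many vertices have infinite degree, so every such minor has countable colouring number.

\section{Irreducible obstructions and reflection}\label{sec_irred}

An \emph{irreducible obstruction} is a connected graph without a normal spanning tree all of whose subgraphs of smaller cardinality are normally spanned. All its minors of smaller cardinality are then normally spanned too, since an infinite minor $H$ of a graph is already a minor of a subgraph of size $|H|$. Pitz \cite[Theorem~5.1]{PitzNew} showed that $G_\kappa(S)$ is irreducible whenever $S$ is non-reflecting. The following is an exact criterion.

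\begin{theorem}\label{thm_irred}
The following are equivalent for an uncountable cardinal $\kappa$.
\begin{enumerate}
\item There is an irreducible obstruction of size $\kappa$.
\item There is a graph of size $\kappa$ and uncountable colouring number all of whose subgraphs of smaller cardinality have countable colouring number.
\item $\kappa$ is regular, and some $G_\kappa(S)$ is an irreducible obstruction.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Given an obstruction as in (1), take a minor $H$ of type (I) or (II). By irreducibility, $H$ has size $\kappa$ and its smaller subgraphs are normally spanned. So $H$ witnesses (2).

Now take a graph as in (2). By \cite{BCKR}, every graph of uncountable colouring number has a subgraph $H$ that is a $(\lambda,\lambda^+)$-graph or a $(\mu,S)$-graph, and all such graphs have uncountable colouring number. So in our case $|H|=\kappa$, and $\kappa$ is regular. We may assume that $V(H)\subseteq\kappa$, and that for some stationary set $S$ of ordinals of cofinality $\omega$, every $s\in S$ has infinitely many neighbours less than $s$. Indeed, if $H$ is a $(\lambda,\lambda^+)$-graph, identify its smaller side with $\lambda$, and its larger side with the set $S$ of ordinals of cofinality $\omega$ strictly between $\lambda$ and $\lambda^+$.

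For $s\in S$, choose a cofinal sequence $f_s\colon\N\to s$ whose range contains infinitely many neighbours of $s$. Form a graph $G_\kappa(S)$ from these sequences.

Let $S'\subseteq S$ have size less than $\kappa$. The subgraph of $H$ induced by $S'$ and its neighbours in the ranges of the $f_s$ for $s\in S'$ has size less than $\kappa$. Fix a well-order witnessing that it has countable colouring number. For $s\in S'$, choose $n$ such that $f_s(n)$ is a later neighbour of $s$, and put $g(x_s)=(f_s(0),\dots,f_s(n))$. This map has finite fibres, so $\{x_s\colon s\in S'\}$ is free. By Lemma~\ref{lem_tops}, the tree $\kappa^{<\omega}$ together with these tops has a normal spanning tree. Every subgraph of $G_\kappa(S)$ of size less than $\kappa$ lies in such a graph, which proves (3).
\end{proof}

\begin{cor}\label{cor_reflect}
The following are equivalent.
\begin{enumerate}
\item Every connected graph without a normal spanning tree has a connected subgraph of size $\aleph_1$ without one.
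\item Every connected graph without a normal spanning tree has an $(\aleph_0,\aleph_1)$-graph or some $G_{\omega_1}(S)$ as a minor.
\item Every graph of uncountable colouring number has a subgraph of size $\aleph_1$ and uncountable colouring number.
\end{enumerate}
\end{cor}

\begin{proof}
Corollary~\ref{cor_aleph1} shows that (1) implies (2). The converse holds because a minor of size $\aleph_1$ is a minor of a subgraph of size $\aleph_1$. By passing to subgraphs of least cardinality, we see that (1) and (3) say, respectively, that statements (1) and (2) of Theorem~\ref{thm_irred} fail for all $\kappa>\aleph_1$.
\end{proof}

Fuchino, Sakai, Soukup and Usuba \cite[Theorem~3.1]{FSSU} proved that (3) is equivalent to the Fodor-type Reflection Principle of \cite{FJSSU}; see also \cite{LHR}. This principle follows from Martin's Maximum, and so is consistent relative to a supercompact cardinal. Under this large cardinal assumption, \cite[Problem~3]{PitzNew} and \cite[Problem~2]{PitzHalin} therefore have positive answers.

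\section{How short can a list of forbidden minors be?}\label{sec_short}

Bowler, Geschke and Pitz \cite{BGP} showed that under Martin's Axiom and the failure of the Continuum Hypothesis, a single $(\aleph_0,\aleph_1)$-graph can replace all the others. One might hope for a similar collapse of type (II). We show that this never happens. First we check that both types are needed.

For a graph $G_\kappa(S)$ and $i<\kappa$, put $U_i=i^{<\omega}\cup\{x_s\colon s\in S\cap i\}$. These sets are down-closed, have size less than $\kappa$, and form a continuous increasing chain. Given a minor $H$ of $G_\kappa(S)$, let $t_v$ be the least node in the branch set of $v$. The next lemma refines the argument of \cite[Lemma~3.3]{PitzNew}.

\begin{lemma}\label{lem_position}
Suppose that $t_v\notin U_i$. Then $t_u<t_v$ for every neighbour $u$ of $v$ in $H$ with $t_u\in U_i$. If there are infinitely many such neighbours, then $i\in S$ and $t_v=x_i$.
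\end{lemma}

\begin{proof}
The union of the branch sets of $u$ and $v$ is connected, so $t_u$ and $t_v$ are comparable. As $U_i$ is down-closed, $t_u<t_v$. If infinitely many nodes of $U_i$ lie below $t_v$, then $t_v$ is a top $x_s$, and all values of $f_s$ are less than $i$. So $s\leq i$. Since $x_s\notin U_i$, we get $s=i$.
\end{proof}

\begin{prop}\label{prop_types}
If two graphs of the same cardinality are of types \textup{(I)} and \textup{(II)} respectively, then neither is a minor of the other.
\end{prop}

\begin{proof}
Let the common cardinality be $\kappa=\lambda^+$. In a graph of type (I), and hence in all its minors, some set of at most $\lambda$ vertices meets every edge. But $G_\kappa(S)$ has $\kappa$ disjoint edges.

Conversely, suppose that $H$ is of type (I) and a minor of $G_\kappa(S)$. Choose $i<\kappa$ such that $t_u\in U_i$ for all $u\in\lambda^{<\omega}$. By Lemma~\ref{lem_position}, all but at most one of the tops $v$ of $H$ satisfy $t_v\in U_i$. So $H$ has fewer than $\kappa$ tops, a contradiction.
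\end{proof}

Thus an irreducible obstruction of one type has no minor of the other. In particular, both types are needed at $\aleph_1$. In the constructible universe, type (II) is needed at every successor cardinal, by \cite[Theorem~5.1]{PitzNew}, and type (I) is needed for every singular $\lambda$ of countable cofinality. Indeed, $\square_\lambda$ yields $\lambda^+$ many cofinal subsets of $\lambda$ of order type $\omega$, any $\lambda$ of which can be made disjoint by deleting finitely many elements from each \cite[\S4]{CFM}. Their increasing enumerations define a graph of type (I) in which any $\lambda$ tops are free. This graph is irreducible by Lemma~\ref{lem_tops}.

\begin{theorem}\label{thm_long}
Let $\mathcal H$ be a set of at most $\aleph_1$ connected graphs without normal spanning trees, and let $S\subseteq\omega_1$ be a stationary set of limit ordinals. Then some $G_{\omega_1}(S)$ has no minor in $\mathcal H$. Consequently, every list of forbidden minors for normal spanning trees contains at least $\aleph_2$ graphs of size $\aleph_1$.
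\end{theorem}

\begin{proof}
By Theorem~\ref{thm_main}, we may replace each member of $\mathcal H$ by a minor of type (I) or (II). We may discard those of size greater than $\aleph_1$ and, by Proposition~\ref{prop_types}, those of type (I). If any remain, list them, with repetitions if necessary, as $H_\xi=G_{\omega_1}(S_\xi)$ for $\xi<\omega_1$.

For $s\in S_\xi$, let $v_{\xi,s}$ be the top of $H_\xi$ with index $s$. For $i<s$, let $h_{\xi,s}(i)$ be the number of its neighbours in $i^{<\omega}$. The function $h_{\xi,s}\colon s\to\N$ is non-decreasing and unbounded.

Fix $s\in S$. There are only countably many $\xi<s$ with $s\in S_\xi$. So we can choose a strictly increasing cofinal sequence $f_s\colon\N\to s$ such that for each of these $\xi$,
\begin{equation}\label{eq_fast}
h_{\xi,s}(f_s(n))>n+2\quad\text{for all but finitely many } n.
\end{equation}
Form $G=G_{\omega_1}(S)$ from these sequences.

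Suppose that $H_\xi$ is a minor of $G$. Define $U_i$ and $t_v$ for $G$ as above, and let $U^\xi_i$ be the set corresponding to $U_i$ in $H_\xi$. There is a club $C$ such that $U^\xi_i=\{v\colon t_v\in U_i\}$ for all $i\in C$. Choose a limit point $s>\xi$ of $C$ with $s\in S_\xi$, and put $v=v_{\xi,s}$. Then $v\notin U_s^\xi$, while all its neighbours lie in $U^\xi_s$. By Lemma~\ref{lem_position}, $s\in S$ and $t_v=x_s$.

For arbitrarily large $n$ there is an $i\in C$ with $f_s(n)<i\leq f_s(n+1)$. For such $i$, exactly $n+2$ nodes of $U_i$ lie below $x_s$. By Lemma~\ref{lem_position}, these include the distinct nodes $t_u$ for all neighbours $u\in i^{<\omega}$ of $v$. Hence $h_{\xi,s}(f_s(n))\leq h_{\xi,s}(i)\leq n+2$, contradicting \eqref{eq_fast}.
\end{proof}

\section{Further problems}

The bound in Theorem~\ref{thm_long} is optimal when $2^{\aleph_1}=\aleph_2$, since there are only $2^{\aleph_1}$ graphs of size $\aleph_1$ up to isomorphism.

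\begin{prob}
Is it provable in ZFC that every list of forbidden minors for normal spanning trees contains $2^{\aleph_1}$ graphs of size $\aleph_1$?
\end{prob}

\begin{prob}
Assuming the Proper Forcing Axiom, describe when one graph of the form $G_{\omega_1}(S)$ is a minor of another.
\end{prob}

\end{document}
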